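\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\newcommand{\Cplx}{{\mathbb C}}
\newcommand{\Nat}{{\mathbb N}}
\newcommand{\fg}{{\mathbb F}_2}
\newcommand{\fu}[1]{{#1}^{\#}}
\newcommand{\id}{{\sf 1}}
\newcommand{\tp}{\otimes}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\om}{\omega}
\newcommand{\lm}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\dt}[1]{{\sf #1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{propn}[thm]{\sc Proposition}
\newtheorem{lemma}[thm]{\sc Lemma}
\theoremstyle{remark}
\newtheorem*{remstar}{\sc Remark}

\title{Approximate amenability of Fourier algebras:\\ a two-commutator argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

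\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Choi, Ghahramani and Zhang that the
Fourier algebra of the free group on two generators is not operator
approximately amenable. A telescoping series expresses the tensor square of the
augmentation character as a sum of two commutators, and approximate amenability
forbids this. The same identity shows that, for any locally compact group $G$,
the algebra $A(G)$ is operator approximately amenable only if $G$ is amenable.
We also shorten the proof that boundedly approximately contractible Banach
algebras have bounded approximate identities.
\end{abstract}

\section{Introduction}

Approximate amenability was introduced by Ghahramani and Loy \cite{GL}, and was
studied for Fourier algebras by Ghahramani and Stokke \cite{GS}. Answering a
question from the latter paper, Choi, Ghahramani and Zhang \cite[\S4]{CGZ} proved
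that $A(\fg)$ is not approximately amenable, even in the weaker sense
appropriate to operator spaces. The main purpose of this article is to give a
simpler proof of their theorem.

The original proof passes to finitely supported functions on $\fg\times\fg$,
using the identification of $A(\fg\times\fg)$ with an operator space tensor
product. It then applies a two-variable Haagerup inequality from \cite{RRS} and
estimates the averages of an approximate identity over halves of spheres. Choi
and Ghahramani \cite[\S2]{CG} later extracted from it a general criterion, in
terms of ``SUM configurations'', for a Banach algebra not to be approximately
amenable. Theirs is the simplest earlier argument that we know. It uses the
equivalence of approximate amenability and approximate contractibility
\cite{GLZ}, and proceeds by a chain of norm estimates for an approximate
diagonal.

From these papers, and from their precursor \cite{DLZ}, we take the idea of
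testing on two elements with disjoint supports and moving alternately between
them towards infinity. The difference is that we work with functionals, where
the chain of estimates becomes one exact identity, \eqref{eq:key} below. Nothing
about an approximate diagonal has to be estimated, and no multiplier norms are
needed. Since linear functionals are automatically completely bounded, the
operator space case requires no further argument.

\subsection*{Overview of contents}

Section~\ref{s:prelim} fixes notation and records a standard consequence of the
definitions. In Section~\ref{s:general} we prove the identity
(Proposition~\ref{p:criterion}). We also use the same notation to reprove the
other principal result of \cite{CGZ}, on bounded approximate identities; that
part is not needed later.

Section~\ref{s:AF2} treats $A(\fg)$. The whole proof consists of
Lemma~\ref{l:net}, Proposition~\ref{p:criterion} and that section. The only fact
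it needs about $\fg$ is Leinert's bound for a sum of free unitaries, which we
prove.

In Section~\ref{s:groups} we replace Leinert's bound by a Hahn--Banach argument,
and deduce that $A(G)$ is operator approximately amenable if and only if $G$ is
amenable. The necessity of amenability appears to be new. The results of
\cite{CGZ} cover groups with a closed copy of $\fg$, and it is pointed out there
that other non-amenable groups would need further methods; see also
\cite[\S4.1]{Zh}.

\section{Preliminaries}\label{s:prelim}

\subsection{Definitions and notation}

A derivation $D$ from a Banach algebra $A$ into a Banach $A$-bimodule $X$ is
\dt{approximately inner} if there is a net $(\xi_i)$ in $X$ with
$a\cdot\xi_i-\xi_i\cdot a\to D(a)$ in norm for each $a\in A$. The algebra is
\dt{approximately amenable} if this holds for all bounded derivations into dual
bimodules, and \dt{approximately contractible} if it holds for all bounded
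derivations. One adds the word \dt{boundedly} when the maps
$a\mapsto a\cdot\xi_i-\xi_i\cdot a$ can always be chosen uniformly bounded.

A Banach algebra or bimodule is \dt{quantized} if it is an operator space and
the products extend to completely bounded maps on the operator projective tensor
product. Closed submodules and duals of quantized bimodules are quantized. A
quantized algebra $A$ is \dt{operator approximately amenable} if every
completely bounded derivation from $A$ into the dual of a quantized bimodule is
approximately inner. Our reference for operator spaces is \cite{ER}.

Let $\fu A=A\oplus_1\Cplx\id$ be the forced unitization, and let $\om$ be the
character of $\fu A$ with kernel $A$. For $a\in A$ and a functional $f$ on $A$
or $\fu A$, put
\[ (f\cdot a)(u)=f(au),\qquad (a\cdot f)(u)=f(ua). \]
When $A$ is commutative we write $af$ for both.

We denote by $E$ the projective tensor product of $\fu A$ with itself, with the
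actions $a\cdot(u\tp v)=au\tp v$ and $(u\tp v)\cdot a=u\tp va$. When operator
approximate amenability is under discussion, we use the operator projective
tensor product instead, so that $E$ is a quantized bimodule. In either case,
\[ \norm{f\tp g}_{E^*}\le\norm f\,\norm g\qquad(f,g\in(\fu A)^*), \]
because the norm of a functional equals its completely bounded norm.

For $a\in A$ and $S\in E^*$, define the \dt{commutator} $\partial_aS\in E^*$ by
$(\partial_aS)(m)=S(a\cdot m-m\cdot a)$. The map $\partial_a$ is bounded and
linear, and
\begin{equation}\label{eq:comm}
 \partial_a(f\tp g)=(f\cdot a)\tp g-f\tp(a\cdot g).
\end{equation}

\subsection{Basics}

The next lemma is a weak form of the usual approximate diagonal
characterization from \cite{GL}.

\begin{lemma}\label{l:net}
If $A$ is (operator) approximately amenable, then there is a net $(M_i)$ in
$E^{**}$ such that
\[ \pair{M_i}{\om\tp\om}=1\quad\text{and}\quad
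   \pair{M_i}{\partial_aS}\to0\qquad(a\in A,\ S\in E^*). \]
In particular, $\om\tp\om$ is not a finite sum of commutators. If $A$ is
boundedly approximately amenable, we may also arrange that
$\abs{\pair{M_i}{\partial_aS}}\le C\norm a\norm S$ for some constant $C$.
\end{lemma}

\begin{proof}
The space $N=\ker(\om\tp\om)$ is a closed sub-bimodule of $E$, and
$D(a)=a\tp\id-\id\tp a$ defines a (completely) bounded derivation
$A\to N\subseteq N^{**}$. Take a net $(\xi_i)$ in $N^{**}\subseteq E^{**}$ which
approximately implements $D$, and put $M_i=\id\tp\id-\xi_i$. Then
$\pair{M_i}{\om\tp\om}=1$ and
\[ \pair{M_i}{\partial_aS}=\pair{D(a)-(a\cdot\xi_i-\xi_i\cdot a)}{S}. \]
All the assertions follow.
\end{proof}

\section{General results}\label{s:general}

\subsection*{A sum of two commutators}

\begin{propn}\label{p:criterion}
Let $A$ be a commutative Banach algebra. Suppose that there are bounded
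sequences $(p_n)$ in $A$ and $(\psi_n)$ in $A^*$ such that
\begin{itemize}
\item[$(i)$] $\psi_n(p_m)=0$ and $p_m\psi_n=0$ whenever $m\ne n$;
\item[$(ii)$] $\psi_n(p_n)=1$ for all $n$, and $\norm{p_n\psi_n}_{A^*}\to0$.
\end{itemize}
Then $A$ is not approximately amenable. If $A$ is quantized, then it is not
operator approximately amenable.
\end{propn}

\begin{proof}
Extend each $\psi_n$ to $\fu A$ by $\psi_n(\id)=0$. In $(\fu A)^*$, condition
$(i)$ says that $p_m\psi_n=0$ for $m\neq n$, and condition $(ii)$ gives
$\varphi_n:=p_n\psi_n\to\om$ in norm. Passing to a subsequence, we may assume
that $\norm{\varphi_n-\om}\le4^{-n}$ for $n\ge1$. Put $\varphi_0=0$ and
$d_n=\varphi_{n+1}-\varphi_{n-1}$, so that $\norm{d_n}\le5\cdot4^{-n}$. The
following series, taken over $n\ge1$, converge absolutely in $A$ and $E^*$:
\begin{align*}
 a&=\sum_{n\text{ odd}}2^{-n}p_n\,, & S&=\sum_{n\text{ odd}}2^n\,\psi_n\tp d_n\,,\\
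 b&=\sum_{n\text{ even}}2^{-n}p_n\,, & T&=\sum_{n\text{ even}}2^n\,d_n\tp\psi_n\,.
\end{align*}
The element $a$ annihilates $\psi_m$, and hence $\varphi_m$, for every even $m$.
So for odd $n$ we have $ad_n=0$, while $a\psi_n=2^{-n}\varphi_n$. Likewise, for
even $n$ we have $bd_n=0$ and $b\psi_n=2^{-n}\varphi_n$. By \eqref{eq:comm},
\begin{align*}
 \partial_aS-\partial_bT
 &=\sum_{n\text{ odd}}\varphi_n\tp d_n+\sum_{n\text{ even}}d_n\tp\varphi_n\\
 &=\varphi_1\tp\varphi_2+(\varphi_3-\varphi_1)\tp\varphi_2
   +\varphi_3\tp(\varphi_4-\varphi_2)+(\varphi_5-\varphi_3)\tp\varphi_4+\cdots.
\end{align*}
This series telescopes: its first $2k$ terms add up to
$\varphi_{2k+1}\tp\varphi_{2k}$. Therefore
\begin{equation}\label{eq:key}
 \partial_aS-\partial_bT=\om\tp\om\,,
\end{equation}
and Lemma~\ref{l:net} finishes the proof.
\end{proof}

\begin{remstar}
The proposition contains the commutative case of the criterion in
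\cite[\S2]{CG}. A SUM configuration consists of multiplier-bounded sequences
$(u_n)$ and $(q_n)$ with $\norm{u_n}\to\infty$, $u_nq_n=u_n$, and $u_mq_n=0$ for
$m\ne n$. Given these, take $p_n=u_n/\norm{u_n}$ and $\psi_n=q_n\chi_n$, where
$\norm{\chi_n}=\chi_n(p_n)=1$.
\end{remstar}

\subsection*{Bounded approximate identities}

We next recover \cite[Theorem~3.3 and Corollary~3.4]{CGZ}. The limiting argument
is the one used there; expressing it through commutators removes the need to
decompose and estimate the approximate diagonals. Here $A$ need not be
commutative. Let $\norm a_L$ and $\norm a_R$ be the norms of the operators
$u\mapsto au$ and $u\mapsto ua$ on $A$.

\begin{propn}\label{p:dichotomy}
If $A$ is boundedly approximately amenable, then at least one of $\norm\cdot_L$
and $\norm\cdot_R$ is equivalent to the norm of $A$.
\end{propn}

\begin{proof}
Take $(M_i)$ and $C$ from Lemma~\ref{l:net}. Suppose that there are unit vectors
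$a_n\in A$ with $\norm{a_n}_L\to0$, and let $b\in A$ be any unit vector. Choose
$\psi_n,\chi\in(\fu A)^*$ of norm one with $\psi_n(a_n)=\chi(b)=1$, and put
$g=\om-b\cdot\chi$. Then
\[ \norm{\psi_n\cdot a_n-\om}\le\norm{a_n}_L,\qquad
   \norm g\le\norm b_R,\qquad
   \norm{a_n\cdot g}\le\norm{a_nb}\le\norm{a_n}_L. \]
By \eqref{eq:comm}, $\partial_{a_n}(\psi_n\tp g)\to\om\tp g$ in norm, and so
$\abs{\pair{M_i}{\om\tp g}}\le C\norm b_R$ for every $i$. But
$\om\tp g=\om\tp\om+\partial_b(\om\tp\chi)$, so $\pair{M_i}{\om\tp g}\to1$.
Hence $1\le C\norm b_R$.
\end{proof}

\begin{thm}[\cite{CGZ}]\label{t:BAI}
Let $A$ be boundedly approximately amenable. Suppose that $A$ has a right
approximate identity $(e_\alpha)$ bounded in $\norm\cdot_R$ and a left
approximate identity $(f_\beta)$ bounded in $\norm\cdot_L$. Then $A$ has a
bounded approximate identity. This applies, in particular, whenever $A$ is
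boundedly approximately contractible.
\end{thm}

\begin{proof}
By Proposition~\ref{p:dichotomy} and symmetry, we may assume that $(e_\alpha)$
is norm bounded. Then so is $(f_\beta)$, since
$\norm{f_\beta}=\lim_\alpha\norm{f_\beta e_\alpha}
 \le\norm{f_\beta}_L\sup_\alpha\norm{e_\alpha}$.
Thus $(e_\alpha+f_\beta-e_\alpha f_\beta)$ is a bounded approximate identity.

Now let $A$ be boundedly approximately contractible, and hence boundedly
approximately amenable. Make $A$ a bimodule with the usual left action and zero
right action. The identity map is then a derivation, and the inner derivations
are the maps $a\mapsto ae$. This yields $(e_\alpha)$, and exchanging the sides
yields $(f_\beta)$.
\end{proof}

\section{$A(\fg)$ is not operator approximately amenable}\label{s:AF2}

\subsection*{Background material}

Let $\lm$ be the left regular representation of a locally compact group $G$. The
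\dt{Fourier algebra} $A(G)$ consists of the functions
$u(x)=\pair{\lm(x)\xi}{\eta}$ with $\xi,\eta\in L^2(G)$, and $\norm u$ is the
infimum of $\norm\xi_2\norm\eta_2$ over such representations \cite{Eym}. It is a
commutative Banach algebra under pointwise operations, quantized as the predual
of the group von Neumann algebra.

We regard a complex Radon measure $\mu$ on $G$ as the functional
$u\mapsto\int u\,d\mu$ on $A(G)$, and $\norm\mu$ will always mean the norm of
this functional. Directly from the definition, $\norm\mu=\norm{\lm(\mu)}$. The
module product $p\mu$ is the usual product of a function and a measure. If $G$
is discrete then $\norm u\le\norm u_2$ for $u\in\ell^2(G)$, as one sees by
taking $\xi=\delta_e$ and $\eta=\overline u$.

\subsection*{Specializing to $\fg$}

Let $s,t$ be the generators of $\fg$, and put $w_k=s^kts^{-k}$ for $k\geq1$. The
following estimate goes back to Leinert \cite{Lei}. We include the well-known
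proof by projections, as in \cite{HP}.

\begin{lemma}\label{l:leinert}
For every finite set $I\subset\Nat$ we have
$\norm{\sum_{k\in I}\lm(w_k)}\le2\abs I^{1/2}$.
\end{lemma}

\begin{proof}
Let $V_k$ be the set of reduced words that begin with $s^kt$ or $s^kt^{-1}$, and
let $P_k$ be the orthogonal projection onto $\ell^2(V_k)$. The sets $V_k$ are
pairwise disjoint. If $x\notin V_k$, then the reduced form of $s^{-k}x$ does not
begin with $t^{\pm1}$, so $w_kx\in V_k$. Hence
$\lm(w_k)=P_k\lm(w_k)+(1-P_k)\lm(w_k)P_k$. For unit vectors $\xi$ and $\eta$,
the Cauchy--Schwarz inequality now gives
\[ \sum_{k\in I}\abs{\pair{\lm(w_k)\xi}{\eta}}
 \le\sum_{k\in I}\bigl(\norm{P_k\eta}_2+\norm{P_k\xi}_2\bigr)\le2\abs I^{1/2}.
 \qedhere \]
\end{proof}

\begin{thm}[\cite{CGZ}]\label{t:F2}
$A(\fg)$ is neither approximately amenable nor operator approximately amenable.
\end{thm}

\begin{proof}
Choose pairwise disjoint sets $X_n\subset\{w_1,w_2,\dots\}$ with
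$\abs{X_n}=n^2$, and put
\[ p_n=\frac1n\,{\bf 1}_{X_n}\in A(\fg),\qquad
   \psi_n=\frac1n\sum_{x\in X_n}\delta_x\in A(\fg)^*. \]
Then $\norm{p_n}\le\norm{p_n}_2=1$, and $\norm{\psi_n}\le2$ by
Lemma~\ref{l:leinert}. Condition $(i)$ of Proposition~\ref{p:criterion} holds
because the $X_n$ are disjoint. Condition $(ii)$ holds because $\psi_n(p_n)=1$
and $p_n\psi_n=\psi_n/n$.
\end{proof}

\section{Results for general locally compact groups}\label{s:groups}

We use the classical characterization of amenability by convolution norms
\cite{Kes,Day,BC}: if $G$ is not amenable, then $\norm{\lm(\mu)}<1$ for some
Radon probability measure $\mu$. By approximation in total variation, $\mu$ may
be taken to have compact support. We also use two facts from \cite{Eym}: the
compactly supported functions in $A(G)$ form a dense subspace $A_c(G)$, and for
each compact set some function in $A(G)$ equals $1$ on that set.

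The next lemma takes the place of Lemma~\ref{l:leinert}. It is closely related
to the work of Nebbia \cite{Neb} and Losert \cite{Los} on multipliers of $A(G)$
for non-amenable $G$, but does not depend on their results.

\begin{lemma}\label{l:pair}
Let $G$ be non-amenable and let $\veps>0$. Then there are $p\in A_c(G)$ and a
measure $\psi$ carried by $\supp p$ such that
\[ \norm p\le1,\qquad\norm\psi\le4,\qquad\psi(p)=1,\qquad\norm{p\psi}\le2\veps. \]
\end{lemma}

\begin{proof}
Let $K$ be the support of a convolution power of $\mu$ whose norm on $A(G)$ is
at most $\veps$. Then $K$ is compact. Put
\[ r=\inf\{\norm\nu : \nu\text{ is a Radon probability measure on }K\}\le\veps. \]
Since some function in $A(G)$ equals $1$ on $K$, we have $r>0$. Fix a
probability measure $\varphi$ on $K$ with $\norm\varphi\le2r$.

We claim that some $p$ in the unit ball $B$ of $A_c(G)$ satisfies $\re p>r/2$ on
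$K$. Otherwise the convex set $\{\re p|_K : p\in B\}$ misses the open convex set
$U=\{h\in C_{\mathbb R}(K) : h>r/2\}$. By the Hahn--Banach theorem there is then
a non-zero real measure $\nu$ on $K$ with
\[ \re\int p\,d\nu\le\int h\,d\nu\qquad(p\in B,\ h\in U). \]
Being bounded below on $U$, the measure $\nu$ is positive, and we may rescale it
to be a probability measure. The inequality then gives $\norm\nu\le r/2$,
contrary to the definition of $r$. This proves the claim.

Let $\psi=\varphi/p$, a measure on $K$. Then $p\psi=\varphi$, so $\psi(p)=1$ and
$\norm{p\psi}\le2\veps$. Finally, $\abs\psi\le(2/r)\varphi$, so that
\[ \abs{\pair{\lm(\psi)\xi}{\eta}}
 \le\frac2r\,\pair{\lm(\varphi)\abs\xi}{\abs\eta}
 \le4\norm\xi_2\norm\eta_2\qquad(\xi,\eta\in L^2(G)). \qedhere \]
\end{proof}

\begin{thm}\label{t:groups}
Let $G$ be a locally compact group. Then $A(G)$ is operator approximately
amenable if and only if $G$ is amenable. In particular, if $A(G)$ is
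approximately amenable then $G$ is amenable.
\end{thm}

\begin{proof}
Suppose that $G$ is not amenable, and take $(p_n,\psi_n)$ from
Lemma~\ref{l:pair} with $\veps=1/n$. The conclusions of that lemma are preserved
when $p_n$ and $\psi_n$ are left translated by the same element of $G$. Since
$G$ is not compact, we can translate the pairs one after another so that the
compact sets $\supp p_n$ become pairwise disjoint.
Proposition~\ref{p:criterion} now applies.

The converse is due to Ruan \cite{Ruan}: if $G$ is amenable, then every
completely bounded derivation from $A(G)$ into the dual of a quantized bimodule
is inner.
\end{proof}

\begin{remstar}
A group with a closed copy of $\fg$ is not amenable, so Theorem~\ref{t:groups}
includes the corollary at the end of \cite[\S4]{CGZ}. If $G$ is amenable and has
an open abelian subgroup, then $A(G)$ is approximately amenable \cite{GS}. Thus,
for discrete groups, $A(G)$ is approximately amenable exactly when $G$ is
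amenable. Our argument does not decide whether $A(G)$ is approximately amenable
for every amenable locally compact group.
\end{remstar}

\end{document}
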